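\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathbb S}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\V}{V}

\title[Dimension-free projection inequalities]{Volume and Projection
Inequalities:\\ Dimension-Free Constants for Zonoids\\ and the Critical
Exponent Four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Volume is not log-submodular on zonoids. The available substitute is Fenchel's
projection inequality, which holds for all convex bodies with a sharp constant
tending to $2$. We prove that zonoids satisfy it in every dimension with the
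constant $\pi^2/(8\log^2(1+\sqrt2))<1.59$, and that sums of two balls require
at least $8/(4+\pi)>1.12$. We also prove a corrected form of the
log-submodularity conjecture, with an explicit error term.

We then replace the absolute determinants in the volume of a zonotope by their
$p$th powers. The resulting polynomials are Rayleigh up to a dimension-free
factor exactly when $p\leq4$, although they need not be Lorentzian once $p>2$.
At $p=4$ the best factor is $4$ in every dimension. For every $p>4$ it is at
least of order $n^{p-2}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper asks how much of the Pl\"unnecke--Ruzsa inequality survives for
zonoids. Fradelizi, Madiman and Zvavitch~\cite{FMZ} conjectured that
\begin{equation}\label{eq:PR}
 |A|\,|A+B+C|\leq|A+B|\,|A+C|
\end{equation}
for all zonoids $A,B,C\subset\R^n$. By~\cite{FMMZ}, this is equivalent to
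\begin{equation}\label{eq:proj}
 |A|\,|P_{\{u,v\}^\perp}A|_{n-2}
 \leq c\,|P_{u^\perp}A|_{n-1}|P_{v^\perp}A|_{n-1}
\end{equation}
with $c=1$, for all zonoids $A$ and orthonormal $u,v$, and it is true for
$n\leq3$. The conjecture was recently disproved for $n\geq4$ by Fradelizi,
Hubard, Manui, Ndiaye, Wang and Zvavitch~\cite{FHMNWZ} and, independently, by
Skorupinski~\cite{S}. The examples in~\cite{FHMNWZ} force $c\geq28/27$ for
$n\geq5$.

In the other direction, Fenchel's inequality~\cite{Fen} gives \eqref{eq:proj}
for all convex bodies with $c=2(n-1)/n$, and this is optimal in that class.
The value $c=1$ is known for zonotopes with at most $n+1$
generators~\cite{ADS,FHMNWZ} and for unimodular configurations~\cite{S}. For
general zonoids in high dimension, as far as we know, nothing better than
Fenchel's bound was available. It thus remained possible that zonoids are
asymptotically no better than arbitrary convex bodies. We show that they are
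better, by a factor that does not depend on the dimension.

Throughout, $n\geq2$. A zonotope is a sum of finitely many segments, and
zonoids are the limits of zonotopes in the Hausdorff metric. We use
$|\cdot|_k$ for $k$-dimensional volume, omitting the index when $k=n$, and
$P_E$ for the orthogonal projection onto $E$. Mixed volumes are denoted by
$\V$ and the surface-area measure of $A$ by $S_A$; see~\cite{Sch}.

\subsection{The projection inequality for zonoids}
Set
\[
 \kappa=\frac{\pi^2}{8\log^2(1+\sqrt2)}=1.588\ldots
\]
This number is smaller than Fenchel's constant as soon as $n\geq5$.

\begin{theorem}\label{thm:zonoid}
For every $n$, every zonoid $A\subset\R^n$ and all orthonormal $u,v$,
inequality \eqref{eq:proj} holds with $c=\kappa$. Moreover, for all zonoids
$A,B,C\subset\R^n$,
\begin{equation}\label{eq:mixed}
 |A|\,\V(A[n-2],B,C)\leq\kappa\,\frac n{n-1}\,\V(A[n-1],B)\,\V(A[n-1],C).
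\end{equation}
If \eqref{eq:proj} holds for the zonoids of all dimensions with one constant
$c$, then $c\geq8/(4+\pi)=1.120\ldots$
\end{theorem}

We do not determine the best dimension-free constant, and we do not address
the growth rate of the best constant in \eqref{eq:PR}.

\subsection{A corrected form of the conjecture}
The conjectured inequality becomes true after one explicit term is added. The
same term controls the reverse inequality.

\begin{theorem}\label{thm:corrected}
For every zonoid $A\subset\R^n$ and all orthonormal $u,v$,
\begin{multline}\label{eq:corrected}
 \left|\sqrt{|A|\,|P_{\{u,v\}^\perp}A|_{n-2}}
 -\sqrt{|P_{u^\perp}A|_{n-1}|P_{v^\perp}A|_{n-1}}\,\right|\\
 \leq\frac12\int_{\s^{n-1}}
 \sqrt{|\langle\theta,u\rangle\langle\theta,v\rangle|}\,dS_A(\theta).
\end{multline}
\end{theorem}

\begin{remark}
Inequality \eqref{eq:corrected} fails for general convex bodies. Let $n\geq3$,
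$u=e_1$, $v=e_2$ and
$K=\{(x,y)\in\R^2\times\R^{n-2}:\|x\|_\infty+|y|\leq1\}$. Almost every normal
of $K$ is orthogonal to $u$ or to $v$, so the integral vanishes. Yet $K$ gives
equality in \eqref{eq:proj} with $c=2(n-1)/n$.
\end{remark}

\subsection{The critical exponent}
Both theorems come from a result about powers of determinants. For
$z_1,\ldots,z_m\in\R^n$ and $p>0$, let
\begin{equation}\label{eq:fp}
 f_p(x)=\sum_{|I|=n}|\det(z_I)|^p\,x^I,
\end{equation}
where $z_I=(z_i)_{i\in I}$ and $x^I=\prod_{i\in I}x_i$. Then $f_1(x)$ is the
volume of $\sum_ix_i[0,z_i]$, while
$f_2(x)=\det(\sum_ix_iz_iz_i^{\mathsf T})$. For determinant and $L_p$ versions
of the projection inequalities, see also~\cite{FMNZ}.

\begin{definition}
Let $c_{p,n}$ be the least $c\geq1$ such that every polynomial \eqref{eq:fp}
of degree $n$ satisfies
\[
 f_p(x)\,\partial_{ij}f_p(x)\leq c\,\partial_if_p(x)\,\partial_jf_p(x)
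 \qquad\text{for all }x\in\R_+^m,\ i\neq j.
\]
\end{definition}

The case $c=1$ is the Rayleigh property, and \eqref{eq:PR} is equivalent to
$c_{1,n}=1$ by~\cite{FHMNWZ}. It is classical that $c_{2,n}=1$. For $p\leq2$
the polynomial $f_p$ is Lorentzian~\cite{ALOV,BH}, which gives
$c_{p,n}\leq2(n-1)/n$. For $p>2$ it need not be Lorentzian, even when $n=2$
(see Section~\ref{sec:planar}). Nevertheless, the transition occurs only at
$p=4$.

\begin{theorem}\label{thm:critical}
The constants $c_{p,n}$ are bounded in $n$ if and only if $p\leq4$. More
precisely:
\begin{enumerate}[label=\textup{(\roman*)}]
\item if $0<p\leq4$, then $c_{p,n}\leq4$ for every $n$;
\item $c_{4,n}=4$ for every $n$;
\item if $p>4$, then $a_pn^{p-2}\leq c_{p,n}\leq n^p$, where $a_p>0$ depends
only on $p$.
\end{enumerate}
\end{theorem}

The idea of the proofs is to write
$|\det|^p=|\det|^{p/2}\cdot|\det|^{p/2}$ and to read the second factor in the
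Gale dual. For $p\leq4$ each factor defines a Lorentzian polynomial, and test
vectors from the plane of $u$ and $v$ can be added to the two factors
separately. This produces a quadratic form with at most one positive
eigenvalue. Two test vectors give Theorems~\ref{thm:corrected}
and~\ref{thm:critical}(i), and test vectors with independent Cauchy
coordinates give $\kappa$.

Several ingredients are borrowed. Gale duality was brought to this problem
in~\cite{FHMNWZ}. Multiplying one polynomial by the dual of another and
extracting a coefficient is a device from the approximate counting of common
bases~\cite{AO,AOV,SV}. Our lower bound for zonoids is modeled on the spike
matroids of Huh, Schr\"oter and Wang~\cite{HSW}, who studied the analogous
constant for bases of matroids. Their lower bound $8/7$ has since been raised
to $4/3$ by Divoux and Wang, as reported in~\cite{LL}.

Section~\ref{sec:form} constructs the quadratic form. Section~\ref{sec:upper}
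derives all the upper bounds, and Section~\ref{se:examples} gives the examples
behind the lower bounds.

\section{A quadratic form of Lorentzian signature}\label{sec:form}

Fix $p>0$ and vectors $z_1,\ldots,z_m,u,v\in\R^n$. For
$I\subset[m]$ with $|I|=n-1$, put
\[
 \pi_I=\bigl(\det(z_I,u),\det(z_I,v)\bigr)\in\R^2.
\]
We work with the four sums
\begin{align*}
 F&=\sum_{|I|=n}|\det(z_I)|^p,&
 F_u&=\sum_{|I|=n-1}|\det(z_I,u)|^p,\\
 F_{uv}&=\sum_{|I|=n-2}|\det(z_I,u,v)|^p,&
 F_v&=\sum_{|I|=n-1}|\det(z_I,v)|^p.
\end{align*}
Suppose that $p=1$, that $u,v$ are orthonormal and that $A=\sum_i[0,z_i]$. The
volume formula for zonotopes then gives
\begin{equation}\label{eq:dictionary}
\begin{aligned}
 F&=|A|,& F_u&=|P_{u^\perp}A|_{n-1},\\
 F_{uv}&=|P_{\{u,v\}^\perp}A|_{n-2},& F_v&=|P_{v^\perp}A|_{n-1}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:reduction}
The number $c_{p,n}$ is the least $c\geq1$ such that $FF_{uv}\leq cF_uF_v$ for
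all $z_1,\ldots,z_m,u,v\in\R^n$.
\end{lemma}

\begin{proof}
Given $f_p$, $x$ and $i\neq j$, call the $i$th and $j$th vectors $u$ and $v$,
and multiply each remaining vector $z_k$ by $x_k^{1/p}$. Then
$f_p=F+x_iF_u+x_jF_v+x_ix_jF_{uv}$. Hence
\[
 f_p\,\partial_{ij}f_p=FF_{uv}+T,\qquad
 \partial_if_p\,\partial_jf_p=F_uF_v+T,
\]
where $T=F_{uv}(x_iF_u+x_jF_v+x_ix_jF_{uv})$. Since $T\geq0$, and $T=0$ when
$x_i=x_j=0$, the claim follows.
\end{proof}

Lorentzian polynomials~\cite{BH} form a class of homogeneous polynomials with
nonnegative coefficients, in which we include the zero polynomial. We need
only the following published facts.
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item For $0<\alpha\leq2$ and any finite family of real vectors, the
polynomial $f_\alpha$ of \eqref{eq:fp} is Lorentzian. Indeed, $f_2$ is stable,
hence Lorentzian, and a multiaffine Lorentzian polynomial stays Lorentzian
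when all its coefficients are raised to a common power in $(0,1]$;
see~\cite[Theorem~1.7]{ALOV} and~\cite[Sections~2 and~3]{BH}.
\item The class is closed under products, under partial derivatives, and under
setting a variable equal to zero~\cite[Section~2]{BH}.
\item A Lorentzian quadratic form has at most one positive eigenvalue.
\end{enumerate}

We also need Gale duality, with attention to one sign. Complements below are
taken in $[m]$.

\begin{lemma}\label{lem:gale}
Suppose that $z_1,\ldots,z_m,u,v$ span $\R^n$ and that $m\geq n$. There are
vectors $w_1,\ldots,w_m\in\R^{m+2-n}$ and a linear map $a\mapsto a^*$ from
$\R^2$ to $\R^{m+2-n}$ such that, for all $a,b\in\R^2$,
\begin{align*}
 |\det(w_{I^c},a^*,b^*)|&=|\det(a,b)|\,|\det(z_I)|&&\text{if }|I|=n,\\
 |\det(w_{I^c},a^*)|&=|\langle\pi_I,a\rangle|&&\text{if }|I|=n-1,\\
 |\det(w_{I^c})|&=|\det(z_I,u,v)|&&\text{if }|I|=n-2.
\end{align*}
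\end{lemma}

\begin{proof}
Let $\mathcal Z=(z_1\cdots z_m\ u\ v)$. There is a matrix
$\mathcal W=(w_1\cdots w_m\ u'\ v')$ with $m+2-n$ rows such that
$\mathcal Z\mathcal W^{\mathsf T}=0$ and complementary maximal minors of
$\mathcal Z$ and $\mathcal W$ have equal absolute values. To obtain it, permute
the columns so that $\mathcal Z=\mathcal Z_0(\mathrm{Id}\ \ \mathcal M)$, take
$(-\mathcal M^{\mathsf T}\ \ \mathrm{Id})$, and multiply one row by
$\det\mathcal Z_0$; see~\cite[Section~2]{FHMNWZ}.

Put $a^*=a_2u'-a_1v'$. The first and third identities are then immediate. For
the second, let $|I|=n-1$ and
\[
 \sigma=\bigl(\det(w_{I^c},u'),\det(w_{I^c},v')\bigr).
\]
By complementarity, $|\sigma|=|\pi_I|$. Applying $\det(z_I,\cdot)$ to the
columns of $\mathcal Z$ gives a vector in the row space of $\mathcal Z$ that
vanishes on $I$. Applying $\det(w_{I^c},\cdot)$ to the columns of $\mathcal W$
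gives a vector in the row space of $\mathcal W$ that vanishes on $I^c$. These
two vectors are orthogonal, and only the last two coordinates contribute to
their inner product. Thus $\sigma\perp\pi_I$. It follows that
$\sigma=\pm((\pi_I)_2,-(\pi_I)_1)$, and so
\[
 \det(w_{I^c},a^*)=a_2\sigma_1-a_1\sigma_2=\pm\langle\pi_I,a\rangle.\qedhere
\]
\end{proof}

Now fix test vectors $a^1,\ldots,a^N\in\R^2$. For $x\in\R^N$ and $\pi\in\R^2$,
define
\[
 h_x(\pi)=\sum_kx_k|\langle\pi,a^k\rangle|^{p/2},\qquad
 q(x)=\sum_{k<l}x_kx_l|\det(a^k,a^l)|^{p/2}.
\]

\begin{prop}\label{prop:signature}
If $0<p\leq4$, then the quadratic form
\[
 \Phi(x,y)=F_{uv}\,q(x)+\sum_{|I|=n-1}h_x(\pi_I)h_y(\pi_I)+F\,q(y)
\]
on $\R^N\times\R^N$ has at most one positive eigenvalue.
\end{prop}

\begin{proof}
If $z_1,\ldots,z_m,u,v$ do not span $\R^n$, then $\Phi=0$. Otherwise, after
appending zero vectors, we may assume that $m\geq n$, so that
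Lemma~\ref{lem:gale} applies. Let $\alpha=p/2\leq2$.

Consider the polynomial $f_\alpha$ of the vectors $z_i$, with variables $t_i$,
together with the vectors $a^k_1u+a^k_2v$, with variables $x_k$. Any three of
the added vectors are linearly dependent, so this polynomial is
\begin{multline*}
 g(t,x)=\sum_{|I|=n}|\det(z_I)|^\alpha t^I
 +\sum_{|I|=n-1}h_x(\pi_I)\,t^I\\
 +q(x)\sum_{|I|=n-2}|\det(z_I,u,v)|^\alpha t^I.
\end{multline*}
Consider also the polynomial $f_\alpha$ of the vectors $w_i$, with the same
variables $t_i$, together with the vectors $(a^k)^*$, with variables $y_k$. By
Lemma~\ref{lem:gale}, it is
\begin{multline*}
 g^*(t,y)=q(y)\sum_{|I|=n}|\det(z_I)|^\alpha t^{I^c}
 +\sum_{|I|=n-1}h_y(\pi_I)\,t^{I^c}\\
 +\sum_{|I|=n-2}|\det(z_I,u,v)|^\alpha t^{I^c}.
\end{multline*}
Both are Lorentzian by (L1). The monomial $t_1\cdots t_m$ arises in $gg^*$ only
by multiplying $t^I$ with $t^{I^c}$ for the same set $I$. Therefore
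\[
 \partial_{t_1}\cdots\partial_{t_m}(gg^*)\big|_{t=0}=\Phi(x,y).
\]
By (L2), $\Phi$ is Lorentzian, and (L3) concludes the proof.
\end{proof}

\section{Projection inequalities in all dimensions}\label{sec:upper}

\subsection{Two test vectors}
Put
\[
 H=\sum_{|I|=n-1}|\det(z_I,u)\det(z_I,v)|^{p/2}.
\]

\begin{prop}\label{prop:triangle}
If $0<p\leq4$, then
$\bigl|\sqrt{FF_{uv}}-\sqrt{F_uF_v}\bigr|\leq H$.
\end{prop}

\begin{proof}
With the test vectors $(1,0)$ and $(0,1)$, the Hessian of $\Phi$ in the
variables $x_1,x_2,y_1,y_2$ is
\[
 \begin{pmatrix}
 0&F_{uv}&F_u&H\\ F_{uv}&0&H&F_v\\ F_u&H&0&F\\ H&F_v&F&0
 \end{pmatrix}.
\]
This matrix has trace zero and at most one positive eigenvalue. If it is
invertible, it therefore has exactly three negative eigenvalues. In all cases
its determinant is nonpositive. With $r=\sqrt{FF_{uv}}$ and $s=\sqrt{F_uF_v}$,
the determinant equals
\[
 \bigl((r-s)^2-H^2\bigr)\bigl((r+s)^2-H^2\bigr).
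\]
The first factor is at most the second, so it cannot be positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corrected}]
Let $A=\sum_i[0,z_i]$ and $p=1$. For $|I|=n-1$, define $\zeta_I\in\R^n$ by
$\langle\zeta_I,\cdot\rangle=\det(z_I,\cdot)$. Each nonzero $\zeta_I$
contributes to $S_A$ an atom of mass $|\zeta_I|$ at each of the points
$\pm\zeta_I/|\zeta_I|$, and these atoms make up all of $S_A$. Hence the
right-hand side of \eqref{eq:corrected} equals $H$, and the claim follows from
Proposition~\ref{prop:triangle} and \eqref{eq:dictionary}. It extends to
zonoids because volumes are continuous and surface-area measures are weakly
continuous.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:critical}]
Let $p\leq4$. The Cauchy--Schwarz inequality gives $H\leq\sqrt{F_uF_v}$, so
$FF_{uv}\leq4F_uF_v$ by Proposition~\ref{prop:triangle}. Thus $c_{p,n}\leq4$
by Lemma~\ref{lem:reduction}.

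Let $p>4$. For $|I|=n$ and $|J|=n-2$, Cramer's rule gives
\[
 \det(z_I)\det(z_J,u,v)
 =\sum_{i\in I\setminus J}\pm\det(z_{I\setminus\{i\}},u)\det(z_{J\cup\{i\}},v).
\]
Take $p$th powers of absolute values, apply H\"older's inequality and sum over
$I,J$. Each pair of $(n-1)$-element sets occurs at most $n-1$ times, so
$FF_{uv}\leq n^{p-1}(n-1)F_uF_v$.
\end{proof}

\subsection{Cauchy test vectors}

\begin{cor}\label{cor:measure}
Let $0<p\leq4$, and let $\xi,\xi'$ be independent copies of a random vector in
$\R^2$ with $\E|\xi|^{p/2}<\infty$. Then
\begin{equation}\label{eq:measure}
 \sqrt{FF_{uv}}\;\E|\det(\xi,\xi')|^{p/2}
 \leq\sum_{|I|=n-1}\bigl(\E|\langle\pi_I,\xi\rangle|^{p/2}\bigr)^2.
\end{equation}
\end{cor}

\begin{proof}
Suppose first that $\xi$ takes the values $a^1,\ldots,a^N$ with probabilities
$x_1,\ldots,x_N$. By Proposition~\ref{prop:signature}, the binary form
\[
 \Phi(sx,tx)=F_{uv}\,q(x)\,s^2+\Bigl(\sum_Ih_x(\pi_I)^2\Bigr)st+F\,q(x)\,t^2
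\]
is not positive definite. Hence
$2q(x)\sqrt{FF_{uv}}\leq\sum_Ih_x(\pi_I)^2$, which is \eqref{eq:measure}. For
general $\xi$, round the coordinates toward zero on finite grids of increasing
size and fineness, and use dominated convergence.
\end{proof}

We now choose $\xi$ so that, for $p=1$, the right-hand side of
\eqref{eq:measure} is a multiple of $F_u+F_v$. Let $\xi_1,\xi_2$ be independent
with the Cauchy density $1/(\pi(1+t^2))$. For $a\in\R^2$, the variable
$\langle a,\xi\rangle$ has the law of $\|a\|_1\xi_1$. Since
\begin{equation}\label{eq:beta}
 \int_0^\infty\frac{r^{1/2}\,dr}{1+r^2}
 =\int_0^\infty\frac{r^{-1/2}\,dr}{1+r^2}=\frac\pi{\sqrt2},
\end{equation}
we obtain
\begin{equation}\label{eq:stable}
 \E|\langle a,\xi\rangle|^{1/2}=\sqrt{2\|a\|_1}.
\end{equation}

\begin{lemma}\label{lem:cauchy}
For this $\xi$, we have
$\E|\det(\xi,\xi')|^{1/2}=\frac{8\sqrt2}{\pi}\log(1+\sqrt2)$.
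\end{lemma}

\begin{proof}
Condition on $\xi'$ and apply \eqref{eq:stable}. The expectation equals
$4\sqrt2\,J/\pi^2$, where
\[
 J=\int_0^\infty\!\!\int_0^\infty\frac{\sqrt{x+y}}{(1+x^2)(1+y^2)}\,dx\,dy.
\]
Substitute $x=rs$ and $y=rt$, with $t=1-s$. For $s\neq t$, partial fractions,
the identity $s^2-t^2=s-t$ and \eqref{eq:beta} give
\begin{align*}
 \int_0^\infty\frac{r^{3/2}\,dr}{(1+r^2s^2)(1+r^2t^2)}
 &=\frac1{s-t}\int_0^\infty
 \Bigl(\frac{r^{-1/2}}{1+r^2t^2}-\frac{r^{-1/2}}{1+r^2s^2}\Bigr)dr\\
 &=\frac\pi{\sqrt2}\cdot\frac1{\sqrt{st}\,(\sqrt s+\sqrt t)}.
\end{align*}
Integrating over $s=\cos^2\varphi$, we find
\[
 J=\sqrt2\,\pi\int_0^{\pi/2}\frac{d\varphi}{\cos\varphi+\sin\varphi}
 =2\pi\log(1+\sqrt2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:zonoid}]
Let $p=1$. By \eqref{eq:stable}, the right-hand side of \eqref{eq:measure} is
$2\sum_I\|\pi_I\|_1=2(F_u+F_v)$. By Lemma~\ref{lem:cauchy}, the expectation on
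the left-hand side is $4/\sqrt\kappa$. Therefore
\[
 \sqrt{FF_{uv}}\leq\sqrt\kappa\;\frac{F_u+F_v}2.
\]
This holds for arbitrary $u,v$. Replacing them by $\lambda u$ and $v/\lambda$
does not change $F$ or $F_{uv}$. Taking the infimum over $\lambda>0$ gives
\begin{equation}\label{eq:final}
 FF_{uv}\leq\kappa F_uF_v.
\end{equation}
By \eqref{eq:dictionary}, this is \eqref{eq:proj} for zonotopes.

If $A=\sum_i[0,z_i]$, $B=[0,u]$ and $C=[0,v]$, then
\[
 F_u=n\V(A[n-1],B),\quad F_v=n\V(A[n-1],C),
\]
and $F_{uv}=n(n-1)\V(A[n-2],B,C)$. So \eqref{eq:final} is \eqref{eq:mixed} for
segments $B,C$. Both sides of \eqref{eq:mixed} are additive in $B$ and in $C$,
which gives the case of zonotopes. Both inequalities pass to zonoids by
continuity.
\end{proof}

\section{Examples and lower bounds}\label{se:examples}

\subsection{Two balls sharing a diameter}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:zonoid}]
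Let $\omega_d$ be the volume of the Euclidean unit ball $B_2^d$. In
$\R^d\times\R^d\times\R$, let $u=(0,0,1)$, and let $A$ be the sum of the unit
balls of the subspaces $\R^d\times\{0\}\times\R$ and
$\{0\}\times\R^d\times\R$. Then $A$ is a zonoid, and
\[
 A=\bigl\{(y,y',t):\ y,y'\in B_2^d,\ |t|\leq\rho(y)+\rho(y')\bigr\},
 \qquad\rho(y)=\sqrt{1-|y|^2}.
\]
Take $v=(e_1,e_1,0)/\sqrt2$. We have $P_{u^\perp}A=B_2^d\times B_2^d$, and
Cauchy's projection formula for this product gives the last of the identities
\[
 |A|=2\omega_d\omega_{d+1},\qquad
 |P_{u^\perp}A|_{2d}=\omega_d^2,\qquad
 \sqrt2\,|P_{\{u,v\}^\perp}A|_{2d-1}=2\omega_{d-1}\omega_d.
\]
To compute $\sqrt2\,|P_{v^\perp}A|_{2d}$, apply Cauchy's formula to $A$. The
two pieces of the boundary that are parallel to $u$ contribute
$\omega_{d-1}\omega_{d+1}$ each. The upper and lower graphs together contribute
\[
 \int_{B_2^d}\int_{B_2^d}|\partial_1\rho(y)+\partial_1\rho(y')|\,dy\,dy'.
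\]
Write $y=(\sqrt{1-|\bar y|^2}\,\sin\varphi,\bar y)$ with $|\varphi|\leq\pi/2$.
Then $\partial_1\rho(y)=-\tan\varphi$. If $y$ is uniform on $B_2^d$, then
$\sin\varphi$ is uniform on $[-1,1]$. The double integral is therefore
\[
 \frac{\omega_d^2}4\int_{-\pi/2}^{\pi/2}\int_{-\pi/2}^{\pi/2}
 |\sin(\varphi+\varphi')|\,d\varphi\,d\varphi'=\frac\pi2\,\omega_d^2.
\]
Consequently,
\[
 \frac{|A|\,|P_{\{u,v\}^\perp}A|_{2d-1}}
 {|P_{u^\perp}A|_{2d}\,|P_{v^\perp}A|_{2d}}
 =\frac8{4+\pi r_d},\qquad
 r_d=\frac{\omega_d^2}{\omega_{d-1}\omega_{d+1}}.
\]
Since $\omega_d/\omega_{d-1}\sim\sqrt{2\pi/d}$, we have $r_d\to1$, and the ratio
tends to $8/(4+\pi)$.
\end{proof}

\begin{remark}
For $d=2$, the sum of two three-dimensional balls in $\R^5$ has ratio
$64/(32+3\pi^2)$, which already exceeds $28/27$.
\end{remark}

\subsection{Sharpness at the critical exponent}\label{sec:planar}

\begin{proof}[Proof of Theorem~\ref{thm:critical}(ii)]
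Take $u=e_1$, $v=e_2$ and the vectors $e_1+e_2,\ e_1-e_2,\ e_3,\ldots,e_n$. Then
$F=2^p$, $F_{uv}=1$ and $F_u=F_v=2$. Hence $c_{p,n}\geq2^{p-2}$ for every $p$
and $n$. For $p=4$ this matches the upper bound.
\end{proof}

Lorentzian quadratic forms are Rayleigh, so the same example with $n=2$ shows
that $f_p$ need not be Lorentzian when $p>2$.

\subsection{Two orthonormal bases}
It remains to show that the constants are unbounded for $p>4$. We use the union
of two orthonormal bases in random relative position. Beyond the critical
exponent, the determinants that mix the two bases become negligible.

\begin{lemma}\label{lem:minors}
Let $M_k$ be the expected $p$th power of the absolute value of a fixed
$k\times k$ minor of a Haar-distributed orthogonal $n\times n$ matrix, and let
$N=\lceil p/2\rceil$. If $p\geq2$ and $1\leq k\leq n-1$, then $M_k=M_{n-k}$ and
\[
 M_k\leq\binom{k+2N}k^{p/2}\binom nk^{-p/2}.
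\]
\end{lemma}

\begin{proof}
Complementary minors of an orthogonal matrix have the same absolute value, so
$M_k=M_{n-k}$. Let $G=QT$ be the Gram--Schmidt factorization of an $n\times k$
standard Gaussian matrix. Then $Q$ is distributed as $k$ columns of a Haar
matrix and is independent of $T$. Moreover, $\det T$ is a product of independent
variables $\chi_{n-k+1},\ldots,\chi_n$, where $\chi_i$ is the norm of a standard
Gaussian vector in $\R^i$. The top $k\times k$ blocks satisfy $G_0=Q_0T$, and
$|\det G_0|$ has the law of a product of independent variables
$\chi_1,\ldots,\chi_k$. Thus
\[
 M_k=\prod_{i=1}^k\frac{\E\chi_i^p}{\E\chi_{n-k+i}^p}.
\]
Since $\E\chi_i^{2N}=i(i+2)\cdots(i+2N-2)$, Jensen's inequality gives
\[
 i^{p/2}\leq\E\chi_i^p\leq(i+2N)^{p/2}.
\]
The stated bound follows.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:critical}(iii)]
Let $\varepsilon=p/2-2>0$, and let $o_1,\ldots,o_n$ be the columns of a Haar
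matrix $O$. Take $u=o_1$, $v=o_2$ and the vectors
\[
 e_1,\ldots,e_n,\ o_3,\ldots,o_n.
\]
The terms $|\det(e_1,\ldots,e_n)|^p$ and $|\det(o_3,\ldots,o_n,u,v)|^p$ show
that $F\geq1$ and $F_{uv}\geq1$.

A term of $F_u$ uses $u$, some $k-1$ of the vectors $o_3,\ldots,o_n$, and $n-k$
coordinate vectors, where $1\leq k\leq n-1$. Up to sign, its determinant is a
$k\times k$ minor of $O$. The same is true of $F_v$, so
\[
 \E F_u=\E F_v=\sum_{k=1}^{n-1}\binom{n-2}{k-1}\binom nkM_k.
\]
The summand is unchanged by $k\mapsto n-k$. For $k\leq n/2$ we have
\[
 \binom{n-2}{k-1}\leq\frac kn\binom nk,\qquad
 \binom nk=\frac nk\binom{n-1}{k-1}\geq\frac nk\,2^{k-1}.
\]
Lemma~\ref{lem:minors} now gives
\[
 \E F_u\leq\frac2n\sum_{k\leq n/2}k\binom{k+2N}k^{p/2}\binom nk^{-\varepsilon}
 \leq C_p\,n^{-1-\varepsilon},
\]
where
\[
 C_p=2\sum_{k\geq1}k^{1+\varepsilon}\binom{k+2N}k^{p/2}2^{-\varepsilon(k-1)}.
\]
The series converges because $\varepsilon>0$ and $\binom{k+2N}k$ is a
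polynomial in $k$. Hence some orthogonal matrix satisfies
\[
 \sqrt{F_uF_v}\leq\frac{F_u+F_v}2\leq C_p\,n^{1-p/2}.
\]
For this matrix, Lemma~\ref{lem:reduction} yields
\[
 1\leq FF_{uv}\leq c_{p,n}F_uF_v\leq c_{p,n}\,C_p^2\,n^{2-p}.
\]
This proves the lower bound with $a_p=C_p^{-2}$ and completes the proof of
Theorem~\ref{thm:critical}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV}
{\sc N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant}, {\em Log-concave
polynomials II: High-dimensional walks and an FPRAS for counting bases of a
matroid}, Ann. of Math., 199 (2024), pp.~259--299.

\bibitem{AO}
{\sc N.~Anari and S.~Oveis Gharan}, {\em A generalization of permanent
inequalities and applications in counting and optimization}, in Proc. 49th ACM
Symposium on Theory of Computing, 2017.

\bibitem{AOV}
{\sc N.~Anari, S.~Oveis Gharan, and C.~Vinzant}, {\em Log-concave polynomials,
I: Entropy and a deterministic approximation algorithm for counting bases of
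matroids}, Duke Math. J., 170 (2021), pp.~3459--3504.

\bibitem{ADS}
{\sc G.~Averkov, K.~von Dichter, and I.~Soprunov}, {\em On the
log-submodularity for zonoids: from mixed volume inequalities to the
hypercube}, 2026. arXiv:2608.14909.

\bibitem{BH}
{\sc P.~Br\"and\'en and J.~Huh}, {\em Lorentzian polynomials}, Ann. of Math.,
192 (2020), pp.~821--891.

\bibitem{Fen}
{\sc W.~Fenchel}, {\em G\'en\'eralisation du th\'eor\`eme de Brunn et Minkowski
concernant les corps convexes}, C. R. Acad. Sci. Paris, 203 (1936),
pp.~764--766.

\bibitem{FHMNWZ}
{\sc M.~Fradelizi, A.~Hubard, A.~Manui, C.~S. Ndiaye, S.~Wang, and
A.~Zvavitch}, {\em Volume and projection inequalities I: Zonoids and Courtade's
conjecture}, 2026. arXiv:2608.12681.

\bibitem{FMMZ}
{\sc M.~Fradelizi, M.~Madiman, M.~Meyer, and A.~Zvavitch}, {\em On the volume of
the Minkowski sum of zonoids}, J. Funct. Anal., 286 (2024), Paper No.~110247.

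\bibitem{FMZ}
{\sc M.~Fradelizi, M.~Madiman, and A.~Zvavitch}, {\em Sumset estimates in convex
geometry}, Int. Math. Res. Not. IMRN, (2024), pp.~11426--11454.

\bibitem{FMNZ}
{\sc M.~Fradelizi, A.~Manui, C.~S. Ndiaye, and A.~Zvavitch}, {\em Volume and
projection inequalities II: Determinants and $L_p$-sums}, 2026.
arXiv:2608.24081.

\bibitem{HSW}
{\sc J.~Huh, B.~Schr\"oter, and B.~Wang}, {\em Correlation bounds for fields and
matroids}, J. Eur. Math. Soc., 24 (2022), pp.~1335--1351.

\bibitem{LL}
{\sc J.~Leake and A.~Li}, {\em Beyond the Bochner method: Optimal spectral gaps
for block dynamics of spin systems like the $O(N)$ model}, 2026.
arXiv:2611.05228.

\bibitem{Sch}
{\sc R.~Schneider}, {\em Convex Bodies: The Brunn--Minkowski Theory}, second
expanded ed., Cambridge University Press, Cambridge, 2014.

\bibitem{S}
{\sc R.~Skorupinski}, {\em Zonoid volumes are not log-submodular}, 2026.
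arXiv:2608.07702.

\bibitem{SV}
{\sc D.~Straszak and N.~K. Vishnoi}, {\em Real stable polynomials and matroids:
Optimization and counting}, in Proc. 49th ACM Symposium on Theory of Computing,
2017.

\end{thebibliography}

\end{document}
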